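\documentclass[11pt,a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\on}{\mathrm{ON}}

\title{Online Intermediation in Combinatorial Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An intermediary keeps a stock of many different goods and meets agents one at a time. Each agent may buy or sell a bundle, and her private valuation is drawn independently from her own distribution. The intermediary knows the sequence of distributions and competes with a prophet who sees all valuations in advance. If the initial stock is empty, no competitive ratio is possible, even for one good.

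We prove that one initial unit of each good is enough in every market without complements. For subadditive agents, arbitrary distributions and arbitrary storage limits, there is an online posted-price mechanism that is truthful, individually rational, budget balanced in expectation, and obtains a constant fraction of the prophet's gain from trade. This extends the prophet inequality of Correa and Cristi from auctions to two-sided markets, in which the supply is random, costly and renewed over time. For XOS agents, item prices suffice and the ratio is $3$. For additive agents, the ratio $3$ also holds for profit, against the optimal offline mechanism. Both of these bounds are tight.
\end{abstract}

\section{Introduction}

In many markets the buyers and the sellers never meet. A dealer buys from whoever is selling today and stores the goods for customers who may come later. The basic question about such a market is how much is lost because the dealer has to commit to each trade before seeing the next one.

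Giannakopoulos, Koutsoupias and Lazos~\cite{GKL} studied this question for one good, identically distributed sellers and identically distributed buyers, under regularity assumptions. They showed that an unknown arrival sequence costs a factor of about $\sqrt n$ in profit and $\log n$ in welfare, where $n$ is the number of agents. They also showed that the loss becomes constant when supply and demand are promised to be balanced. It is then natural to ask how far a forecast of supply and demand can take the intermediary. For a seller with a fixed supply, the theory of prophet inequalities gives a very general answer: a forecast yields a constant fraction of the optimal welfare whenever the buyers' valuations are subadditive~\cite{CC}.

We prove the corresponding statement for an intermediary. Our main objective is the \emph{gain from trade}, the value of the buyers minus the cost of the sellers. Since it is a difference, it is harder to approximate than welfare: a small amount of unsold stock can cancel all of it. In fact nothing can be guaranteed from an empty stock. Let a seller of cost $1$ be followed by a buyer whose value is $H$ with probability $1/H$, and $0$ otherwise. A prophet gains $1-1/H$, and an online algorithm gains nothing. As in earlier work on one good~\cite{KL,ABLV,AGWZ}, we therefore give the intermediary an initial unit. We need only one unit of each good, however large the market and the warehouse are.

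\subsection{Our Results}

Our main result, Theorem~\ref{th:main} in Section~\ref{sec:general}, is a constant competitive ratio for all subadditive markets. The distributions may change arbitrarily over time, agents on both sides may trade bundles, and the storage limits are arbitrary. The mechanism posts prices for bundles and runs no expected deficit. To our knowledge, no constant ratio was known in this model for bundles of goods, even for XOS agents and with incentives ignored.

The difficulty is that goods return to the stock at random times, and these times are correlated across goods. Such correlation can be very harmful to a subadditive buyer.\footnote{Let the goods be the nonzero vectors of $\mathbb F_2^d$, and value a set by the number of hyperplanes $\{x:\langle a,x\rangle=1\}$ needed to cover it. The full set has value $d$. A random hyperplane contains each good with probability at least $1/2$, but has value $1$.} So it is not enough to keep each good available most of the time. Our algorithm simulates a second run of the market and weighs the agents of the two runs against each other, with a handicap that grows exponentially in the volume of trade between their arrivals. This ensures that \emph{at every moment, every good is available in at least one of the two runs}, and subadditivity turns that into a guarantee for the real run.

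Incentives are handled by a separate argument, in Section~\ref{sec:budget}. We post the prices that would be optimal if every agent showed up only with probability $\delta$, and show that some $\delta$ balances the budget with no loss in the guarantee. The upper bound on the prophet that we use throughout is set up in Section~\ref{sec:plans}.

Finally, in Section~\ref{sec:xos} we find the exact ratio for more structured agents. It is $3$ for the gain from trade with XOS agents, using item prices. It is also $3$ for the profit with additive agents, whose values may be correlated across goods.

Our results are about existence: we make no claim on running time, and we have not optimized the constant $2^{15}$ of Theorem~\ref{th:main}. The budget is balanced in expectation, counting the proceeds from the initial units.

\subsection{Prior Work}

The closest topics are online trading, prophet inequalities for combinatorial auctions, and static two-sided markets.

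Following~\cite{GKL}, Koutsoupias and Lazos~\cite{KL} obtained a constant ratio for the gain from trade with one good, a random arrival order and an initial item; see~\cite{CHWY} for identically distributed prices in random order. In the trading prophets problem of Correa et al.~\cite{CCDHOS}, each step offers one price for both buying and selling. Azar et al.~\cite{ABLV} proved that with one initial item and unit storage its ratio is exactly $3$, and asked about several commodities. Aggarwal et al.~\cite{AGWZ} allowed different buying and selling prices. For non-identical distributions they obtained a ratio of $22$, again for one good and unit storage. These two settings are special cases of Theorem~\ref{th:xos}. For several goods, Rajput et al.~\cite{RCV} consider a separate price per good, and Azar et al.~\cite{ABLVb} give logarithmic bounds for adversarial bundle trading with resource augmentation. Stationary markets with random supply were studied in~\cite{KSSW,PW}. In that line, Cohen~\cite{Cohen} recently gave efficiently computable static prices that achieve half of the long-run gain from trade, for XOS buyers and single-item sellers. His ratio is better than ours, but it relies on stationarity and does not cover subadditive buyers.

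For a fixed supply, Feldman, Gravin and Lucier~\cite{FGL} proved a ratio of $2$ for XOS buyers. We use their decomposition into single goods in Section~\ref{sec:xos}. For subadditive buyers, an $O(\log\log m)$ bound for $m$ goods~\cite{DKL} was followed by the constant $6$ of Correa and Cristi~\cite{CC}, and recently by efficient algorithms~\cite{MNPSSS} and the constant $4$~\cite{KMRS}. We borrow three ideas from~\cite{CC}: artificial bids, their comparison with a simulated run, and a fixed point for choosing them. Bidding an independent copy of the prices goes back to~\cite{FFGL}. What we add are the thresholds and the stock policy that make these ideas work with restocking. Lemma~\ref{lem:ration} is a two-sided version of Alaei's magician~\cite{Alaei}, and Theorem~\ref{th:profit} rounds an interim rule in the manner of~\cite{BMMP}. The use of continuation values as prices is known for one-sided markets~\cite{BHKKO}, where the budget is not an issue.

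In static markets, the optimal gain from trade is incompatible with incentives and budget balance~\cite{MS}. A constant fraction is achievable in bilateral trade~\cite{DMSW}. The optimal fraction is $1/2$~\cite{LQRW}, also in multidimensional markets with additive values~\cite{BCWWX}. These mechanisms need no initial stock, but they are offline. Prophet inequalities have been used for the welfare of two-sided markets in~\cite{BK}.

\section{Preliminaries and Notation}\label{sec:prelim}

There are $m$ goods. The intermediary can store $K_j$ units of good $j$ and initially owns $k_j$ units, where $1\le k_j\le K_j$. Unlimited storage for $n$ agents is the case $K_j=k_j+n$. Inequalities between vectors are coordinatewise.

A \emph{trade} is a vector $\Delta\in\{-1,0,1\}^m$. The agent buys a unit of good $j$ if $\Delta_j=1$ and sells one if $\Delta_j=-1$. The trade is \emph{feasible} at stock $X$ if $0\le X-\Delta\le K$. Its \emph{restriction} $\Delta|_A$ to a set of goods $A$ is obtained by setting the other coordinates to $0$.

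\begin{definition}
A \emph{valuation} is a nondecreasing function $f:\{-1,0,1\}^m\to\R\cup\{-\infty\}$ with $f(0)=0$. It is \emph{subadditive} if $f(\Delta+\Delta')\le f(\Delta)+f(\Delta')$ whenever $\Delta$ and $\Delta'$ have disjoint supports. It is \emph{XOS} if every $\Delta$ of finite value has a \emph{supporting vector} $a\in\R_{\ge0}^m$, that is, $f(\Delta)=a\cdot\Delta$ and $f(\Delta|_A)\ge a\cdot\Delta|_A$ for all $A$.
\end{definition}

A \emph{buyer} has value $-\infty$ for trades in which she sells something, and for her these are the usual notions. A \emph{seller} has value $-c(T)$, where $T$ is the set she sells. She is subadditive if $c(T\cup T')\ge c(T)+c(T')$ for disjoint sets. She is XOS if, for example, she gives up goods from an endowment on which she has a monotone submodular valuation. An agent may also buy and sell at once. The \emph{null agent} is the buyer with value $0$ for all bundles. Every XOS valuation is subadditive.

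Agents $t=1,\dots,n$ arrive in this order. Their valuations $f_t$ are independent and come from known, finitely supported distributions. None of our bounds depends on the supports. The intermediary starts from a stock $0\le X_0\le k$ of its choice, discarding the rest. At step $t$ it makes a feasible trade $\Delta_t$, which leaves the stock $X_t=X_{t-1}-\Delta_t$. The \emph{gain from trade} is $\E\sum_t f_t(\Delta_t)$. We write $\opt$ for its optimal value when all valuations are seen in advance. We write $\on$ for its optimal value among \emph{online algorithms}, which see $f_t$ at step $t$ and ignore incentives.

A \emph{posted-price mechanism} does not see the valuations. At each step it offers a price for every feasible trade, with price $0$ for the empty trade. A negative price is a payment to the agent. The agent takes a trade that maximizes her value minus the price, with ties broken by the mechanism. Such a mechanism is truthful in dominant strategies and ex post individually rational. Its \emph{profit} is the expected sum of the prices paid, and it is \emph{budget balanced} if the profit is nonnegative. It is $\rho$-\emph{competitive} if its gain from trade is at least $\opt/\rho$. An intermediary who must first buy the initial units simply incurs their cost as an additive term, as in the definition of competitiveness for profit in~\cite{GKL}.

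Let $G_t(X)$ be the optimal online gain from agents $t,\dots,n$, starting at stock $X$. So $G_{n+1}=0$ and $G_t(X)=\E\max_\Delta[f_t(\Delta)+G_{t+1}(X-\Delta)]$, with the maximum over feasible trades.

\begin{lemma}\label{lem:mono}
Each $G_t$ is nondecreasing. In particular, $\on=G_1(k)$.
\end{lemma}
\begin{proof}
Let $X\le X'$ and let $\Delta$ be feasible at $X$. The trade $\Delta'=\max\{\Delta,X'-K\}$ is feasible at $X'$. It satisfies $f_t(\Delta')\ge f_t(\Delta)$ and $X'-\Delta'\ge X-\Delta$. The claim follows by backward induction.
\end{proof}

\section{Fractional Plans}\label{sec:plans}

We compare our mechanisms with a benchmark that has to respect the stock constraints only in expectation.

\begin{definition}
A \emph{plan} consists of a vector $0\le z_0\le k$ and, for each $t$, a random trade $D_t$ of finite value, drawn as a function of $f_t$ and fresh random bits, such that
\[
z_t:=z_{t-1}-\E D_t\quad\text{satisfies}\quad 0\le z_t\le K .
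\]
Its value is $\sum_t\E f_t(D_t)$, and $L$ is the largest value of a plan.
\end{definition}

Finding $L$ is a finite linear program. Giving $D_t$ the conditional law of the prophet's $t$-th trade given $f_t$ shows that $\opt\le L$. For a fixed plan, we write
\[
B_t=\{j:D_{t,j}=1\},\quad S_t=\{j:D_{t,j}=-1\},\quad y_{t,j}=\Pr[j\in B_t],\quad x_{t,j}=\Pr[j\in S_t].
\]
Thus $z_t=z_{t-1}+x_t-y_t$. Our first tool says that any plan can be followed online at one third of its rate. The proof is in Appendix~\ref{sec:appendix}.

\begin{lemma}\label{lem:ration}
For every plan there is an online algorithm that, before seeing agent $t$, chooses random sets $A_t^+$ and $A_t^-$ with the following properties. Each good belongs to each of the two sets with probability exactly $1/3$, and the restriction of $D_t$ to $(B_t\cap A_t^+)\cup(S_t\cap A_t^-)$, which is the trade it makes, is always feasible.
\end{lemma}

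The second tool is a sequence of accounting prices. They are used only inside the algorithms and their analysis, and are not the prices that we will post.

\begin{lemma}\label{lem:dual}
Fix an optimal plan in a subadditive market. There are $p_1,\dots,p_n\in\R_{\ge0}^m$ such that, with $p_{n+1}=0$, $g_t(\Delta)=f_t(\Delta)-p_t\cdot\Delta$ and $\Lambda=\sum_tp_t\cdot\E D_t$:
\begin{enumerate}
\item $g_t(D_t|_A)\ge0$ for every set $A$, almost surely;
\item if $p_{t+1,j}<p_{t,j}$, then $z_{t,j}=0$;
\item $\sum_{t,j}(p_{t,j}-p_{t+1,j})^+\le\Lambda\le3\,\on$.
\end{enumerate}
\end{lemma}
\begin{proof}
Treat the $z_t$ as variables in their boxes, and let $p_t$ be optimal multipliers for the equations $z_t=z_{t-1}-\E D_t$. By linear programming duality, the optimal plan maximizes
\[
\sum_t\E g_t(D_t)+p_1\cdot z_0+\sum_{t=1}^n(p_{t+1}-p_t)\cdot z_t
\]
with these equations dropped. Hence $D_t$ maximizes $g_t$ almost surely. Also, $z_{t,j}=0$ when the price of $j$ falls after step $t$, which is Property 2, and $z_{t,j}=K_j$ when it rises. Property 1 follows from $g_t(D_t|_A)\ge g_t(D_t)-g_t(D_t|_{A^c})\ge0$.

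Suppose that $p_{t,j}<0$. Valuations are nondecreasing, so $D_{t,j}=1$ almost surely. Then $z_{t,j}<K_j$, and so $p_{t+1,j}\le p_{t,j}<0$. Repeating this contradicts $p_{n+1}=0$. So the prices are nonnegative and $p_1\cdot z_0=p_1\cdot k$. Summation by parts now gives
\[
\Lambda=p_1\cdot k+\sum_{t,j}K_j(p_{t+1,j}-p_{t,j})^+\ \ge\ \sum_jp_{1,j}+\sum_{t,j}(p_{t+1,j}-p_{t,j})^+=\sum_{t,j}(p_{t,j}-p_{t+1,j})^+ .
\]
Finally, the algorithm of Lemma~\ref{lem:ration} has $\E\Delta_t=\E D_t/3$ and $g_t(\Delta_t)\ge0$. So it gains at least $\Lambda/3$.
\end{proof}

We call $g_t(\Delta_t)$ the \emph{surplus} of step $t$. The gain from trade of any algorithm is its expected surplus plus the expectation of $\sum_tp_t\cdot\Delta_t=p_1\cdot X_0+\sum_t(p_{t+1}-p_t)\cdot X_t$. Properties 2 and 3 therefore give:
\begin{equation}\label{eq:cash}
\text{if $\E X_{t,j}\le2$ whenever $z_{t,j}=0$, then}\quad \E\sum_tf_t(\Delta_t)\ge\E\sum_tg_t(\Delta_t)-2\Lambda .
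\end{equation}

\section{Budget Balance}\label{sec:budget}

The optimal online algorithm is implemented by charging $G_{t+1}(X)-G_{t+1}(X-\Delta)$ for the trade $\Delta$. These prices can run a deficit, because a seller is paid the full future value of her goods, including the part that will stay with the buyers. We correct this with one parameter $\delta$, which plays the role of the multiplier on the budget constraint in~\cite{MS}.

Given real functions $V_t^\delta$ of the stock, with $V^\delta_{n+1}=0$, consider the prices
\begin{equation}\label{eq:prices}
P_t^\delta(X,\Delta)=\delta\left(V_{t+1}^\delta(X)-V_{t+1}^\delta(X-\Delta)\right).
\end{equation}
Let $U_t^\delta(X)=\E\max_\Delta[f_t(\Delta)-P_t^\delta(X,\Delta)]$ be the expected utility of agent $t$ at stock $X$, with the maximum over feasible trades.

\begin{lemma}\label{lem:budget}
Suppose that the $V_t^\delta$ are continuous in $\delta\in[0,1]$ and that, for all $\delta$, $t$ and $X$,
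\begin{equation}\label{eq:sub}
V_t^\delta(X)-V_{t+1}^\delta(X)\le U_t^\delta(X)\qquad\text{and}\qquad V_1^\delta(k)\ge\gamma .
\end{equation}
Then for some $\delta$ and some (randomized) tie-breaking, the prices~\eqref{eq:prices} are budget balanced and achieve a gain from trade of at least $\gamma$.
\end{lemma}
\begin{proof}
Start from $X_0=k$. A \emph{response rule} selects a feasible trade of finite value for each step, stock and valuation, so there are finitely many such rules. Fix $\delta$ and a rule that is a best response to the prices. Let $U$ be the total expected utility of the agents, and let
\[
\Pi=\E\sum_t\left(V_{t+1}^\delta(X_{t-1})-V_{t+1}^\delta(X_t)\right).
\]
The profit is $\delta\Pi$ and the gain from trade is $U+\delta\Pi$. Telescoping gives
\[
\gamma\le V_1^\delta(k)=\E\sum_t\left(V_t^\delta(X_{t-1})-V_{t+1}^\delta(X_{t-1})\right)+\Pi\le U+\Pi .
\]
Let $J^+$ be the set of $\delta$ for which some best-response rule has $\Pi\ge0$, and define $J^-$ likewise with $\Pi\le0$. For a fixed rule, $\Pi$ is continuous in $\delta$, and being a best response is a closed condition on $\delta$. So $J^+$ and $J^-$ are closed, and together they cover $[0,1]$.

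If $1\in J^+$, take $\delta=1$: the profit is nonnegative and the gain is $U+\Pi\ge\gamma$. If $0\in J^-$, take $\delta=0$: the profit is zero and the gain is $U\ge\gamma$. Otherwise both sets are nonempty, so they share a point $\delta$. We choose at random between the two corresponding rules so that $\Pi$ averages to $0$. Again the profit is zero and the gain is $U\ge\gamma$.
\end{proof}

The \emph{$\delta$-thinned} market replaces each agent, independently, by the null agent with probability $1-\delta$. Any plan gives a plan for the thinned market: follow $D_t$ when the agent is present, and start from $\delta z_0$. The expected stocks become $\delta z_t$, and the value is multiplied by $\delta$.

\begin{lemma}\label{lem:thin}
Define $V^\delta$ by the recursion $V_t^\delta=V_{t+1}^\delta+U_t^\delta$. Then $V_t^\delta$ is continuous in $\delta\in[0,1]$, and $\delta V_t^\delta$ is the function $G_t$ of the $\delta$-thinned market.
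\end{lemma}
\begin{proof}
Continuity follows by induction. By Lemma~\ref{lem:mono}, the empty trade is optimal with a null agent. So in the thinned market
\[
G_t(X)=G_{t+1}(X)+\delta\,\E\max_\Delta\left[f_t(\Delta)-\big(G_{t+1}(X)-G_{t+1}(X-\Delta)\big)\right],
\]
which is also the recursion satisfied by $\delta V^\delta_t$.
\end{proof}

\section{General Setting}\label{sec:general}

We now prove our main result.

\begin{theorem}\label{th:main}
Every market with subadditive agents, arbitrary storage limits and at least one initial unit of each good has a budget balanced posted-price mechanism whose gain from trade is at least $L/2^{15}$. In particular, the mechanism is $2^{15}$-competitive.
\end{theorem}

Most of the work is to show that $L\le2^{15}\,\on$. Fix an optimal plan and the prices of Lemma~\ref{lem:dual}. By subadditivity,
\begin{equation}\label{eq:split}
L\le\Gamma^{\mathrm{sell}}+\Gamma^{\mathrm{buy}}+\Lambda,\qquad\text{where}\quad
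\Gamma^{\mathrm{sell}}=\sum_t\E g_t(D_t|_{B_t}),\quad\Gamma^{\mathrm{buy}}=\sum_t\E g_t(D_t|_{S_t}).
\end{equation}
We already know that $\Lambda\le3\,\on$. We design a \emph{selling algorithm} for the first term and a \emph{buying algorithm} for the second. Both make only restrictions of the planned trades, so no step has negative surplus.

\subsection{Stock}

Each agent receives an independent uniform label $\ell_t\in\{1,2,3\}$. Agents with labels $1$ and $2$ are used to manage the stock, and the surplus will come from those with label $3$. In this subsection we fix a good $j$ and drop it from the subscripts.

The stock of $j$ is split into a \emph{reserve} of $Y_t$ units and a \emph{shelf} that holds at most one unit. The reserve follows the target $h_t=\lfloor z_t/5\rfloor$. It starts at $Y_0=h_0$ and evolves by
\[
Y_t=\begin{cases}
Y_{t-1}+1,&\text{if $\ell_t=1$, $j\in S_t$ and $Y_{t-1}<h_t$,}\\
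Y_{t-1}-1,&\text{if $\ell_t=1$, $j\in B_t$ and $Y_{t-1}>h_t$,}\\
Y_{t-1},&\text{otherwise.}
\end{cases}
\]
We have $Y_0\le k-1$ and $0\le Y_t\le K-1$. So the shelf can start full, and there is always room for it.

\begin{lemma}\label{lem:reserve}
For all $t$ and all real $d$, both $\Pr[Y_t-z_t/5\ge d]$ and $\Pr[z_t/5-1-Y_t\ge d]$ are at most $e^{-d}$.
\end{lemma}
\begin{proof}
We may assume $d>0$. Let $N_i$ indicate that $\ell_i=1$ and $j\in B_i$. These variables are independent and have means $y_i/3$. Let $s\le t$ be the last time with $Y_s\le h_s$. For $s<i\le t$ we have $Y_i>h_i$, so step $i$ did not raise the reserve. Therefore $Y_{i-1}>h_i$ and $Y_i=Y_{i-1}-N_i$. Since $z_s-z_t\le\sum_{s<i\le t}y_i$, we get
\[
Y_t-z_t/5\le\sum_{s<i\le t}(y_i/5-N_i).
\]
Now $\E e^{y_i/5-N_i}\le\exp\left(y_i\left(\frac15-\frac{1-1/e}{3}\right)\right)\le1$. So the exponentials of these sums form a supermartingale as $s$ decreases from $t$, and the maximal inequality gives the first bound.

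For the second, let $s\le t$ be the last time with $Y_s\ge h_s$, and let $N_i'$ indicate that $\ell_i=1$ and $j\in S_i$. In the same way, $z_t/5-1-Y_t\le\sum_{s<i\le t}(x_i/5-N_i')$, and the same estimate applies.
\end{proof}

In particular, $\E Y_t\le1$ when $z_t=0$. So both algorithms satisfy the hypothesis of~\eqref{eq:cash}.

In the selling algorithm, the shelf is \emph{ready} when it is full. It starts ready, and the algorithm acts as follows:
\begin{itemize}
\item If the reserve goes up, buy a unit. If it goes down, sell the released unit when the shelf is full, and otherwise put it on the shelf.
\item If $\ell_t=2$, $j\in S_t$ and the shelf is empty, buy a unit for the shelf.
\item If $\ell_t=3$, $j\in B_t$ and the shelf is ready, possibly sell its unit, as decided in Section~\ref{sec:bids}.
\end{itemize}
Step $t$ is a \emph{reset} if $Y_t<Y_{t-1}$, or if $\ell_t=2$ and $j\in S_t$. For this algorithm we put $R_t=B_t$, $r_t=y_t$ and $\Gamma=\Gamma^{\mathrm{sell}}$.

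In the buying algorithm, the shelf is \emph{ready} when it is empty. It starts ready, and the algorithm acts as follows:
\begin{itemize}
\item If the reserve goes down, sell a unit. If it goes up, buy the required unit when the shelf is empty, and otherwise take it from the shelf.
\item If $\ell_t=2$, $j\in B_t$ and the shelf is full, sell its unit.
\item If $\ell_t=3$, $j\in S_t$ and the shelf is ready, possibly buy a unit for it.
\end{itemize}
Here step $t$ is a \emph{reset} if $Y_t>Y_{t-1}$, or if $\ell_t=2$ and $j\in B_t$. We put $R_t=S_t$, $r_t=x_t$ and $\Gamma=\Gamma^{\mathrm{buy}}$.

From now on we treat the two algorithms together. In both, the shelf is ready after every reset, and it stops being ready only through a trade with a label-$3$ agent. The resets are determined by the labels and by the planned trades of the agents with labels $1$ and $2$. They do not depend on what is done with the label-$3$ agents.

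We measure time by the planned volume of trade. For $s\le t$, let $\tau(s,t)=\sum_{s<i<t}r_i$.

\begin{lemma}\label{lem:reset}
For $s<t$, the probability that none of the steps $s+1,\dots,t-1$ is a reset is at most $4e^{-\tau(s,t)/14}$.
\end{lemma}
\begin{proof}
Write $\tau=\tau(s,t)$. Consider the selling algorithm and let $\sigma=\sum_{s<i<t}x_i$. If $\sigma\ge\tau/4$, the label-$2$ resets alone give the bound $\prod_{s<i<t}(1-x_i/3)\le e^{-\tau/12}$. Otherwise $z_s-z_{t-1}=\tau-\sigma>3\tau/4$. With no reset we have $Y_{t-1}\ge Y_s$, and so
\[
(z_s/5-1-Y_s)+(Y_{t-1}-z_{t-1}/5)\ge3\tau/20-1 .
\]
One of the two terms is then at least $3\tau/40-1/2$. By Lemma~\ref{lem:reserve}, this has probability at most $2e^{1/2}e^{-3\tau/40}\le4e^{-\tau/14}$.

For the buying algorithm, take $\sigma=\sum_{s<i<t}y_i$. The first case is unchanged. In the second we have $z_{t-1}-z_s>3\tau/4$ and $Y_{t-1}\le Y_s$, so the displayed inequality holds with $s$ and $t-1$ exchanged.
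\end{proof}

\subsection{Bids}\label{sec:bids}

It remains to choose the trades with the label-$3$ agents. Let $\theta_t=(f_t,D_t)$. The best surplus that agent $t$ can produce from a set of goods $A$ is
\[
u_t(A)=\max_{T\subseteq A\cap R_t}g_t(D_t|_T).
\]
This set function is determined by $\theta_t$. It is monotone and subadditive, $u_t(\emptyset)=0$, and $\sum_t\E u_t(R_t)\ge\Gamma$.

A \emph{bidding strategy} assigns, to each $t$ and each value of $\theta_t$, a finitely supported distribution of vectors $b_t\in\R_{\ge0}^m$. The bids are internal to the algorithm. A \emph{run} is a sequence $\omega=(\theta_t,\ell_t,b_t)_{t=1}^n$. Its entries are independent across $t$, and $\ell_t$ is independent of $(\theta_t,b_t)$. A run determines the resets of all the goods.

For $s\le t$, define the handicap $w_j(s,t)=e^{\tau_j(s,t)/28}$, so that $w_j(t,t)=1$. The \emph{threshold} $Q_{t,j}(\omega)$ is the largest of $0$ and the following numbers:
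\begin{equation}\label{eq:threshold}
\begin{aligned}
&b_{s,j}/w_j(t,s)&&\text{for $s\ge t$ with $\ell_s=3$;}\\
&b_{s,j}\,w_j(s,t)&&\text{for $s<t$ with $\ell_s=3$ and no reset of $j$ at steps $s+1,\dots,t-1$ of $\omega$.}
\end{aligned}
\end{equation}
So future bids are discounted, while past bids are inflated until the next reset. For vectors $b$ and $q$, we write $\{b>q\}$ for the set of goods $j$ with $b_j>q_j$. The algorithm is completed as follows:
\begin{itemize}
\item Before trading starts, sample an entire independent run $\omega'$.
\item Generate the real run $\omega$ as the agents arrive. Let $C_t$ be the set of goods whose shelves are ready just before step $t$.
\item If $\ell_t=3$, make the trade $D_t|_T$ for a set $T$ that attains $u_t\big(C_t\cap\{b_t>Q_t(\omega')\}\big)$, with ties broken by a fixed rule.
\end{itemize}

For the analysis, we also execute the algorithm with the roles exchanged, so that $\omega'$ is the real run and $\omega$ is the sample. Let $C_t'$ be the ready sets of that execution. The next lemma is the key property of the thresholds.

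\begin{lemma}\label{lem:cover}
For every pair of runs and every $t$, each good belongs to $C_t\cup C_t'$.
\end{lemma}
\begin{proof}
Suppose that $j$ belongs to neither set. Let $s<t$ be the last step at which its shelf stopped being ready in the execution on $\omega$. Then $\ell_s=3$, $b_{s,j}>Q_{s,j}(\omega')$, and $\omega$ has no reset of $j$ at steps $s+1,\dots,t-1$. Define $s'$ in the same way for $\omega'$. By symmetry we may assume $s\le s'$. The first line of~\eqref{eq:threshold} gives
\[
b_{s,j}>Q_{s,j}(\omega')\ge b'_{s',j}/w_j(s,s').
\]
The second line, or the first if $s=s'$, gives
\[
b'_{s',j}>Q_{s',j}(\omega)\ge b_{s,j}\,w_j(s,s').
\]
These two inequalities contradict each other.
\end{proof}

Let $(\tilde\theta_t,\tilde b_t)$ be a copy of $(\theta_t,b_t)$ that is independent of both runs, and let $\tilde u_t$ be its set function. With the maximum taken coordinatewise, define
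\[
W=\sum_t\E\,\tilde u_t\big(\{\tilde b_t>\max(Q_t(\omega),Q_t(\omega'))\}\big),\qquad\beta=\sum_t\E\|b_t\|_1 .
\]

\begin{lemma}\label{lem:mirror}
For every bidding strategy, the expected surplus of the algorithm is at least $W/6$.
\end{lemma}
\begin{proof}
The pair $(C_t,Q_t(\omega'))$ is determined by $\omega'$ and the first $t-1$ entries of $\omega$. So it is independent of $(\theta_t,\ell_t,b_t)$. Surplus is never negative, and therefore the expected surplus of step $t$ is at least
\[
\tfrac13\,\E\,\tilde u_t\big(C_t\cap\{\tilde b_t>Q_t(\omega')\}\big)=\tfrac13\,\E\,\tilde u_t\big(C_t'\cap\{\tilde b_t>Q_t(\omega)\}\big).
\]
The equality holds because the two runs are exchangeable. By Lemma~\ref{lem:cover}, the two sets above together cover $\{\tilde b_t>\max(Q_t(\omega),Q_t(\omega'))\}$. Average the two expressions, use that $\tilde u_t$ is monotone and subadditive, and sum over $t$.
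\end{proof}

The inflation of past bids is slower than the decay in Lemma~\ref{lem:reset}. As a result, the thresholds are not much larger than the bids on average.

\begin{lemma}\label{lem:cheap}
For every bidding strategy, $\sum_{t,j}r_{t,j}\,\E Q_{t,j}(\omega)\le126\,\beta$.
\end{lemma}
\begin{proof}
Fix a good and drop it from the subscripts. For $s<t$, consider the event that $\ell_s=3$ and there is no reset at steps $s+1,\dots,t-1$. It is determined by $\ell_s$ and the entries of the other steps, so it is independent of $b_s$. Bounding the maximum in~\eqref{eq:threshold} by a sum and using Lemma~\ref{lem:reset}, we get
\[
\E Q_t\le\frac13\sum_{s\ge t}e^{-\tau(t,s)/28}\,\E b_s+4\sum_{s<t}e^{-\tau(s,t)/28}\,\E b_s .
\]
For fixed $s$, the intervals $[\tau(s,t),\tau(s,t)+r_t)$ with $t>s$ are disjoint and have length at most $1$. Hence
\[
\sum_{t>s}r_te^{-\tau(s,t)/28}\le\int_0^\infty e^{-(v-1)^+/28}\,dv=29 .
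\]
In the same way $\sum_{t<s}r_te^{-\tau(t,s)/28}\le29$. So the coefficient of $\E b_s$ in the resulting bound on $\sum_tr_t\E Q_t$ is at most $\frac13(1+29)+4\cdot29=126$.
\end{proof}

We now choose the bids by a fixed point argument in the style of~\cite{CC}.

\begin{lemma}\label{lem:fixed}
For every $\eta>0$ there is a bidding strategy with $126\,W\ge\Gamma/3-\eta nm$.
\end{lemma}
\begin{proof}
Let $\bar u$ be the largest value that any $u_t$ can take. Consider strategies supported on the finite set $\mathcal B=\{b\in(\eta\mathbb Z_{\ge0})^m:\|b\|_1\le\bar u\}$. Given such a strategy, let $Q$, $Q'$ and $Q''$ be the thresholds of three independent runs. For a fixed step $t$ and a fixed value of $\theta_t$, define the payoff of a bid $b$ as
\[
\E\,u_t\big(\{b>\max(Q_t,Q_t')\}\big)-\|b\|_1 ,
\]
where only the thresholds are random. The payoffs are continuous in the strategy. By Kakutani's theorem, some strategy uses only bids that maximize the payoffs it induces over $\mathcal B$.

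The zero bid has payoff $0$, and every bid in $(\eta\mathbb Z_{\ge0})^m\setminus\mathcal B$ has negative payoff. So the bids of this strategy are optimal over the whole grid $(\eta\mathbb Z_{\ge0})^m$. Their total expected payoff is $W-\beta$, and thus $\beta\le W$.

Consider the following alternative bid. On each $j\in R_t$, bid the smallest multiple of $\eta$ that exceeds $Q''_{t,j}$, and bid $0$ elsewhere. This wins all the goods of $R_t$ on which $Q_t''$ is a largest one of $Q_t,Q_t',Q_t''$. The three sets of this form, one for each run, cover $R_t$ and have the same distribution. By subadditivity, the expected payoff of the alternative bid is at least
\[
\frac13u_t(R_t)-\sum_{j\in R_t}(\E Q_{t,j}+\eta).
\]
Averaging over $\theta_t$, summing over $t$ and applying Lemma~\ref{lem:cheap} gives $W-\beta\ge\Gamma/3-126\beta-\eta nm$. The claim follows from $\beta\le W$.
\end{proof}

\subsection{Gain from Trade}

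\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Lemmas~\ref{lem:mirror} and~\ref{lem:fixed} with~\eqref{eq:cash}, and let $\eta\to0$. Since $6\cdot126\cdot3=2268$, we get
\[
\on\ge\Gamma/2268-2\Lambda\qquad\text{for both }\Gamma=\Gamma^{\mathrm{sell}}\text{ and }\Gamma=\Gamma^{\mathrm{buy}}.
\]
As $\Lambda\le3\,\on$, each of the two is at most $7\cdot2268\,\on$. By~\eqref{eq:split},
\[
L\le(14\cdot2268+3)\,\on=31755\,\on\le2^{15}\,\on .
\]
This holds in every subadditive market. In particular it holds in the $\delta$-thinned market, which has a plan of value $\delta L$. So the functions of Lemma~\ref{lem:thin} satisfy $V_1^\delta(k)\ge L/2^{15}$ for $\delta>0$, and for $\delta=0$ by continuity. Lemma~\ref{lem:budget} now gives the mechanism.
\end{proof}

\begin{remark}
If the agents are identically distributed, any random trade $D$ with $\E D=0$ can be repeated to form a plan, whatever the storage limits are. The best such trade is the flow benchmark for stationary markets with unlimited storage used in~\cite{Cohen}. So Theorem~\ref{th:main} achieves a constant fraction of that benchmark for subadditive agents, with room for only one unit of each good.
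\end{remark}

\section{XOS and Additive Agents}\label{sec:xos}

For these agents, only the availability of each individual good matters. This allows simpler prices and an exact ratio.

\subsection{Gain from Trade}

A mechanism uses \emph{item prices} if at each step it posts a buying and a selling price for each good, and the price of a trade is the corresponding sum.

\begin{theorem}\label{th:xos}
Every market with XOS agents, arbitrary storage limits and at least one initial unit of each good has a budget balanced, $3$-competitive mechanism with item prices. The prices of a good depend only on the step and on the stock of that good.
\end{theorem}
\begin{proof}
Fix an optimal plan, and let $a_t$ be a supporting vector of $f_t$ at $D_t$. For each good $j$, define a one-good market with the same storage limit and initial stock. Its agent $t$ is a buyer of value $a_{t,j}$ if $j\in B_t$, a seller of cost $a_{t,j}$ if $j\in S_t$, and null otherwise. The trades $D_{t,j}$ form a plan for this market, of value $L_j=\sum_t\E[a_{t,j}D_{t,j}]$, and $\sum_jL_j=L$.

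Let $V_{t,j}^\delta$ and $U_{t,j}^\delta$ be the functions of Lemma~\ref{lem:thin} for this market. Lemma~\ref{lem:ration}, applied to the thinned plan, gives an online gain of $\delta L_j/3$ in its $\delta$-thinned version. Hence $V_{1,j}^\delta(k_j)\ge L_j/3$, using continuity for $\delta=0$.

Put $V_t^\delta(X)=\sum_jV_{t,j}^\delta(X_j)$. Then~\eqref{eq:prices} gives item prices of the required form, and $V_1^\delta(k)\ge L/3$. The buying and selling prices of each good are nonnegative by Lemmas~\ref{lem:mono} and~\ref{lem:thin}. So agent $t$ of the $j$-th market has a best response in $\{0,D_{t,j}\}$. Let $A$ be the set of goods for which $D_{t,j}$ is a best response. The real agent can choose $D_t|_A$, which is feasible and is worth at least $a_t\cdot D_t|_A$ to her. Therefore
\[
U_t^\delta(X)\ge\sum_jU_{t,j}^\delta(X_j)=V_t^\delta(X)-V_{t+1}^\delta(X).
\]
So~\eqref{eq:sub} holds with $\gamma=L/3$, and Lemma~\ref{lem:budget} applies.
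\end{proof}

\subsection{Profit}

An agent is \emph{additive} if she has a private value $v_j\ge0$ for buying and a private cost $c_j\ge0$ for selling each good $j$, and these add up over a trade. The numbers of one agent may be arbitrarily correlated. She may also have a public family of allowed trades that is closed under restriction. This covers, for example, unit-demand buyers and single-item sellers.

For profit, the benchmark has to respect incentives too. An \emph{offline mechanism} collects all the reports first, and then chooses a feasible sequence of allowed trades and the payments. An \emph{online mechanism} settles with each agent before the next one reports. In this subsection both are required to be Bayesian incentive compatible and interim individually rational.

\begin{theorem}\label{th:profit}
Suppose that the agents are additive and there is at least one initial unit of each good. For every offline mechanism there is an online mechanism with exactly one third of its profit.
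\end{theorem}
\begin{proof}
When agent $t$ reports, sample fresh types for all the other agents and run the offline mechanism. Let $D_t$ and $\pi_t$ be the trade and payment it assigns to agent $t$. Under truthful reports, the $D_t$ form a plan, in which $z_t$ is the expected stock of the offline mechanism. Make the restriction of $D_t$ prescribed by Lemma~\ref{lem:ration}, and charge $\pi_t/3$.

If the earlier agents are truthful, each coordinate of $D_t$ is executed with probability $1/3$, independently of the report and of $D_t$. By additivity, for every true type and every report, the expected utility of agent $t$ is one third of her interim utility in the offline mechanism. So the incentive and participation constraints are preserved, and the profit is divided by $3$.
\end{proof}

Neither of the last two theorems can be improved. Azar et al.~\cite{ABLV} proved a lower bound of $3$ for agents who are willing both to buy and to sell at one price. The following instance has separate buyers and sellers, and it also applies to profit.

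\begin{theorem}\label{th:lower}
Even with one good, $k=K=1$, and agents who are only buyers or only sellers, no ratio better than $3$ is possible for the gain from trade or for the profit.
\end{theorem}
\begin{proof}
Fix a large integer $H$, and repeat the following four agents $H^2$ times:
\begin{itemize}
\item[(a)] a seller of cost $H$;
\item[(b)] a seller of cost $0$ with probability $1/H$, and of cost $H+1$ otherwise;
\item[(c)] a buyer of value $H+1$;
\item[(d)] a buyer of value $2H+1$ with probability $1/H$, and of value $0$ otherwise.
\end{itemize}
The prophet discards the initial unit. In each round it buys at cost $0$ if possible, and otherwise at cost $H$. It sells at value $2H+1$ if possible, and otherwise at value $H+1$. This gains $(H+2)-(H-1)=3$ per round in expectation. Paying the reported cost and charging the reported value in these trades is truthful and individually rational, since no agent can obtain positive utility. So an offline mechanism has profit $3H^2$.

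For an online algorithm, let $\Phi$ be the gain so far plus $q$ times the stock. Here $q=H+1$ after steps (b) and (c), and $q=H$ at the start and after steps (a) and (d). Steps (a) and (c) cannot increase $\Phi$. Step (b) increases it by at most $1$ if the stock is full, and by at most $(H+1)/H$ in expectation if it is empty. Step (d) has no effect if the stock is empty. Otherwise it increases $\Phi$ by at most $\frac1H\cdot H-(1-\frac1H)=\frac1H$ in expectation. Hence
\[
\on\le H+H^2(1+2/H)=H^2+3H .
\]
By individual rationality, this also bounds the profit of every online mechanism. Let $H\to\infty$.
\end{proof}

\begin{remark}
For subadditive agents, the optimal ratio thus lies between $3$ and $2^{15}$. It would be interesting to narrow this gap, and to know whether a constant ratio can be achieved in polynomial time.
\end{remark}

\appendix
\section{Omitted Proofs}\label{sec:appendix}

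\begin{proof}[Proof of Lemma~\ref{lem:ration}]
The goods are treated separately, so we fix one and drop it from the subscripts. Put $\mu_t=(1+z_t)/3$ if $K=1$, and $\mu_t=(2+z_t)/3$ if $K\ge2$. Then $\mu_0\le k$. Start from a random $X_0\in\{\lfloor\mu_0\rfloor,\lceil\mu_0\rceil\}$ with mean $\mu_0$.

Before step $t$, if the current stock is $i$, draw $\zeta$ uniformly from the interval between $\Pr[X_{t-1}<i]$ and $\Pr[X_{t-1}\le i]$. Unconditionally, $\zeta$ is uniform on $[0,1]$. Put the good in $A_t^-$ if $\zeta<1/3$, and in $A_t^+$ if $\zeta>2/3$. In words, the intermediary is willing to buy in the lowest third of the distribution of its stock, and to sell in the highest third. Both events have probability $1/3$ and are independent of $D_t$, so $\E X_t=\mu_t$ for all $t$.

For feasibility, it is enough to show by induction that $0\le X_t\le K$ and
\begin{equation}\label{eq:ends}
\Pr[X_t=0]\le2/3,\qquad\Pr[X_t=K]\le2/3 .
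\end{equation}
Indeed, \eqref{eq:ends} ensures that the next step does not sell at stock $0$ or buy at stock $K$. For $K=1$, it is immediate from $\mu_t\in[1/3,2/3]$.

Let $K\ge2$, so that $\mu_t\in[2/3,K-2/3]$. Define $\psi_t(i)=\E(X_t-i)^+$ and the convex function $\varphi(s)=\frac12\ln(1+e^{2s})$. We claim that
\begin{equation}\label{eq:convex}
\psi_t(i)\le\varphi(\mu_t-i)\qquad\text{for all integers }i .
\end{equation}
This implies~\eqref{eq:ends}. To see it, note that $\varphi(1/3)<2/3$ and $\varphi(s)-s=\varphi(-s)$, so
\[
\Pr[X_t=K]=\psi_t(K-1)\le\varphi(1/3),\qquad
\Pr[X_t=0]=\psi_t(1)-(\mu_t-1)\le\varphi(1-\mu_t)\le\varphi(1/3).
\]

For $t=0$ the claim holds because $\psi_0(i)=(\mu_0-i)^+$. For the inductive step, write $\psi=\psi_{t-1}$. Since $\Pr[X_{t-1}\ge i]=\psi(i-1)-\psi(i)$, the rule above gives
\[
\psi_t(i)=\psi(i)+x_t\Big(\psi(i-1)-\psi(i)-\tfrac23\Big)^+-y_t\min\Big\{\tfrac13,\ \psi(i)-\psi(i+1)\Big\}.
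\]
The right-hand side is nondecreasing in each of $\psi(i-1)$, $\psi(i)$ and $\psi(i+1)$, because $x_t+y_t\le1$. With $s=\mu_{t-1}-i$, we may therefore replace them by $\varphi(s+1)$, $\varphi(s)$ and $\varphi(s-1)$.

For $v\ge0$, the function $\varphi'(s)=1/(1+e^{-2s})$ satisfies
\[
\varphi'(s-v)\ge e^{-2v}\varphi'(s)\qquad\text{and}\qquad1-\varphi'(s+v)\ge e^{-2v}(1-\varphi'(s)).
\]
Integrating over $v\in[0,1]$, and using $\int_0^1e^{-2v}dv>1/3$ and $0<\varphi'<1$, we obtain
\[
\Big(\varphi(s+1)-\varphi(s)-\tfrac23\Big)^+\le\frac{\varphi'(s)}3\le\min\Big\{\tfrac13,\ \varphi(s)-\varphi(s-1)\Big\}.
\]
Hence, by convexity,
\[
\psi_t(i)\le\varphi(s)+\varphi'(s)\,\frac{x_t-y_t}3\le\varphi\Big(s+\frac{x_t-y_t}3\Big)=\varphi(\mu_t-i),
\]
which proves~\eqref{eq:convex}.
\end{proof}

\end{document}
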